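# A Fourth Critical Rotational Speed for Bose Gases in Homogeneous Traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the many-body ground state of a rotating two-dimensional Bose gas in a trap that is homogeneous of degree larger than two, up to a quadratic term. The interaction is repulsive, has finite range and may contain a hard core. In Gross-Pitaevskii theory the giant vortex is the last phase as the rotation speed grows. We prove that for the gas itself this phase ends at a fourth critical speed, which we determine. At all speeds much larger than the third critical one, and uniformly in the particle number, the energy is that of a Lieb-Liniger gas whose mass is renormalized by the Coriolis force. Gross-Pitaevskii theory gives the correct interaction energy if and only if the speed is much smaller than the fourth critical one. At and above that speed there is no Bose-Einstein condensation, even in the generalized sense. Far above it the angular positions of the bosons converge to the sine process of free fermions.

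## 1 Introduction and Main Results

A Bose gas in a trap that grows faster than quadratically can be rotated arbitrarily fast, so one may ask for its complete sequence of phases. Correggi, Pinsker, Rougerie and Yngvason [CPRY] studied this question in Gross-Pitaevskii (GP) theory, for the potential
$$V(r)=kr^s+\tfrac12\Omega_{\rm osc}^2r^2,\qquad s>2,$$
and a coupling constant $\varepsilon^{-2}$. In terms of the rescaled speed $\Omega$ recalled below, the picture is as follows.

- Vortices appear at a first critical speed and then fill the condensate.
- At $\Omega_{c_2}\propto\varepsilon^{-1}$ the centrifugal force opens a hole at the center.
- At $\Omega_{c_3}\propto\varepsilon^{-4}$ the vortices leave the bulk. What remains is a *giant vortex*, a thin ring with a macroscopic circulation. See also [R, CD], and [CGL] for attractive interactions.

These results all presuppose that GP theory describes the $N$-particle ground state. This was proved for fixed rotation and coupling in [LiS], and for the leading Thomas-Fermi term under rapid rotation in [BCPY]. In harmonic traps GP theory eventually fails and quantum Hall states take over [LeS]. For anharmonic traps, Rougerie, Serfaty and Yngvason [RSY] proposed Laughlin states carrying a giant vortex, in a lowest Landau level model. For a straight channel, Sinha and Shlyapnikov [SS] argued on physical grounds for a Lieb-Liniger regime with a large effective mass.

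In this paper we start from the many-body Hamiltonian, with no projection onto a Landau level, and add one item to the list.

- At $\Omega_{c_4}\propto N^4\varepsilon^4$ the condensate is destroyed and the ring becomes a strongly correlated one-dimensional liquid.

The closest rigorous work is the derivation of the Lieb-Liniger model for non-rotating gases in elongated traps by Lieb, Seiringer and Yngvason [LSY]. See also [SY], and [RY] for a fixed number of anyons. The methods of [LSY] do not apply directly here. The Coriolis force is as strong as the radial confinement, so it couples the radial and angular motions and the ground state is not positive. Moreover, Neumann conditions for the magnetic Laplacian create edge states whose energy gain is far larger than the energy we want to compute.

### 1.1 Scalings of the Hamiltonian

As in [CPRY] we write $\Omega_{\rm rot}^2-\Omega_{\rm osc}^2=\gamma\Omega_{\rm rot}^2$, where $\Omega_{\rm rot}$ is the physical speed, and keep $s>2$ and $0<\gamma\le1$ fixed. The effective potential is minimal at the radius $R_{\rm m}=(\gamma\Omega_{\rm rot}^2/sk)^{1/(s-2)}$. We set
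$$\Omega=R_{\rm m}^2\,\Omega_{\rm rot},\qquad R=\Omega^{1/2},$$
and measure lengths in units of $\Omega_{\rm rot}^{-1/2}$ and energies in units of $\Omega_{\rm rot}$. Up to a constant, the Hamiltonian in the rotating frame is
$$H=\sum_{j=1}^Nh_j+\sum_{i<j}v(x_i-x_j),\qquad h=\tfrac12(-i\nabla-x^\perp)^2+U(|x|),\tag{1.1}$$
$$U(r)=\gamma R^2\left[\frac{(r/R)^s-1}{s}-\frac{(r/R)^2-1}{2}\right].$$
It is defined by its quadratic form on symmetric functions in $L^2(\mathbb R^{2N})$. We denote its ground state energy by $E_N$, so that $E_1=\inf\operatorname{spec}h$.

The potential $v$ is radial, takes values in $[0,\infty]$ and is supported in $|x|\le C_0a$, with $C_0$ fixed. Here $a$ is its scattering length: the radial solution of $-\Delta\xi+v\xi=0$ is proportional to $\log(|x|/a)$ outside the support. The coupling constants are
$$g=\frac{2\pi}{|\log a|},\qquad \varepsilon^{-2}=\frac{Ng}2 .$$
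The GP energy of [CPRY], divided by $\Omega$, is
$$E^{\rm GP}=\inf_{\|\psi\|_2=1}\Big\{\langle\psi,h\psi\rangle+\varepsilon^{-2}\|\psi\|_4^4\Big\}.$$

The ring has radius $R$ and a width of order one. We introduce
$$\alpha^2=4+\gamma(s-2),\qquad \beta=1-\frac4{\alpha^2},\qquad \rho=\frac N{2\pi R},\qquad g_1=g\sqrt{\frac{\alpha}{2\pi}} .$$
These are the squared radial frequency, the inverse effective mass, the linear density and the one-dimensional coupling. The decisive parameter is
$$t=\frac{g_1}{\beta\rho}=\Big(\frac{\Omega}{\Omega_{c_4}}\Big)^{1/2},\qquad\text{where}\qquad \Omega_{c_4}:=\frac{\beta^2}{8\pi\alpha}\,N^4\varepsilon^4 .\tag{1.2}$$
Note that $\Omega_{c_4}/\varepsilon^{-4}\propto g^{-4}$, which is large for a dilute gas.

Throughout we consider sequences of parameters with
$$N\to\infty,\qquad a\to0,\qquad \varepsilon^4\Omega\to\infty,\qquad\varepsilon^{-4}\Omega\to\infty.\tag{1.3}$$
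The third condition says $\Omega\gg\Omega_{c_3}$. It implies the fourth whenever $\varepsilon$ is bounded, in particular in the Thomas-Fermi limit $\varepsilon\to0$. No other relation between the parameters is assumed. With $w:=\min(\rho^2,g\rho)$, (1.3) gives
$$R\to\infty,\qquad g\rho\to0,\qquad R^{-2}=o(w).\tag{1.4}$$

### 1.2 Beyond $\Omega_{c_3}$: The Ground State Energy

Let $e(c)$ be the ground state energy per particle of $-\sum\partial_j^2+2c\sum_{i<j}\delta(X_i-X_j)$ in the thermodynamic limit at unit density [LL]. The function $e$ is increasing and concave. It satisfies $e(c)<c$, $e(c)/c\to1$ as $c\to0$, and $e(\infty)=\pi^2/3$.

**Theorem 1.1 (Ground state energy).** *Under (1.3),*
$$\frac{E_N}N-E_1=\frac\beta2\,\rho^2\,e(t)\,(1+o(1)),\qquad E^{\rm GP}-E_1=\frac\beta2\,\rho^2\,t\,(1+o(1)).$$
*In particular, the ratio of the left-hand sides tends to $1$ if and only if $\Omega\ll\Omega_{c_4}$.*

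### 1.3 The Regime $\Omega\gtrsim\Omega_{c_4}$: Loss of Condensation and Fermionization

An *approximate ground state* is a sequence of normalized symmetric $\Psi$ with $\langle\Psi,H\Psi\rangle\le E_N+o(Nw)$. Exact ground states are included. Let $\Gamma$ be the one-body density matrix of $\Psi$, with trace $N$, and let
$$\Pi_\delta=\mathbb 1(h-E_1\le\delta\rho^2).$$
For small $\delta$ this projects onto modes whose wavelength along the ring is much longer than the particle spacing. Macroscopic occupation of these modes is called *generalized condensation*.

**Theorem 1.2 (Threshold for condensation).** *Assume (1.3) and let $\Psi$ be an approximate ground state.*

1. *If $\Omega\ll\Omega_{c_4}$, then $\operatorname{Tr}\Gamma\Pi_\delta=N(1-o(1))$ for $\delta=\sqrt t\to0$.*
2. *If $\liminf\Omega/\Omega_{c_4}>0$, then $\operatorname{Tr}\Gamma\Pi_\delta=o(N)$ for every choice of $\delta\to0$. Moreover $\|\Gamma\|=o(N)$, so that no orbital is macroscopically occupied.*

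**Theorem 1.3 (Fermionization).** *Assume (1.3) and $\Omega\gg\Omega_{c_4}$, and let $\Psi$ be an approximate ground state. Sample the particles from $|\Psi|^2$, and let $\theta_j\in(-\pi,\pi]$ be their polar angles measured from an independent, uniformly random direction. Then $\{N\theta_j/2\pi\}$ converges in law to the determinantal point process with kernel $\sin\pi(X-X')/\pi(X-X')$.*

*Remark 1.1 (Nature of the transition).* The energy crosses over continuously in $t$, so the constant in (1.2) is a normalization and the order of magnitude is what is sharp. Below $\Omega_{c_4}$ we prove generalized condensation only. Condensation into a single orbital is not expected for arbitrarily long rings.

*Remark 1.2 (Large hard discs).* For hard discs the condition $a\to0$ can be dropped. If $N\to\infty$, $a$ is bounded below and $\rho a\to0$, the statements on $E_N$ and $\Psi$ hold with $t=\infty$ and $w=\rho^2$. Indeed, the upper bound for $t\to\infty$ uses only $\rho(1+a)\to0$. For the lower bounds one shrinks the discs until $g=\sqrt\rho$.

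We now describe the two main steps of the proofs.

The first is an exact representation of $h$. Dividing a wave function by an optimal giant vortex state leaves a function $u$ whose excess energy density is a sum of squares,
$$\tfrac12(1-\kappa^2)|u_\tau|^2+\tfrac12|u_r+i\kappa u_\tau|^2,\qquad \kappa\approx2/\alpha<1,$$
where $u_\tau$ is the tangential derivative. This comes from the potential function of [AAB, CPRY], with the phase optimized as in [CR, CD]. The density is nonnegative, so the ring can be cut into cells without creating edge states. At long distances the second square can be made to vanish, which leaves the inverse mass $\beta$. At short distances the cross term vanishes on radial functions, so the scattering energy is not renormalized.

The second step excludes condensation. For the Lieb-Liniger ground state this is classical at infinite coupling [Le], and there is a well-known argument assuming finite compressibility [PS]. We need it for *all* states with excess energy $o(n)$, and we obtain it from an entropy argument. In a condensate, small phase twists can be read off by local measurements. Random twists therefore produce much entropy at little cost in energy. This contradicts a linear bound on the low-temperature entropy, which we derive from the Bethe equations.

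### 1.4 Comparison with Laughlin States

Up to a constant and a positive factor, the lowest Landau level Hamiltonian of [RSY] is
$$H^{\rm L}=\sum_j(z_j\partial_{z_j}-m)^2+g'\sum_{i<j}\delta_{ij},\qquad g'\ge0.$$
It acts on symmetric entire functions with the weight $e^{-\sum|z_j|^2}$, and the contact interaction annihilates functions that vanish on the diagonals. The authors expected the strongly correlated ground states to be asymptotically of the form $\Delta^2\prod_jz_j^M$, where $\Delta=\prod_{i<j}(z_i-z_j)$. Theorem 1.3 suggests instead the modulus $|\Delta|$ of a Fermi sea. Their limit of weak anharmonicity is not covered by (1.3), but the following elementary statement shows that the expectation fails when $m$ grows sufficiently fast with $N$.

**Proposition 1.1 (Laughlin states are not optimal).** *Fix $N\ge2$ and let $m\to\infty$ through the integers. The lowest energy among the states $\Delta^2\prod z_j^M$ tends to $(N^3-N)/9$. There are states with zero interaction energy whose energy is at most $(N^3-N)/12+o(1)$.*

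### 1.5 Organization of the Paper

Section 2 treats the one-body problem and Section 3 the Lieb-Liniger gas. Theorem 1.1 is proved in Section 4, Theorems 1.2 and 1.3 in Section 5, and Proposition 1.1 in Section 6. By passing to subsequences we may always assume that either $t\to0$ or $t\to c\in(0,\infty]$.

## 2 The Giant Vortex Profile

We write $y=r-R$. There is $c_0>0$ with $U\ge c_0y^2$ everywhere, and $U\to\frac12(\alpha^2-4)y^2$ locally uniformly in $y$. For real $\nu\ge0$ let $B(r)=\nu/r-r$. Let $E(\nu)$ be the lowest eigenvalue of
$$-\tfrac12\partial_r^2-\tfrac1{2r}\partial_r+\tfrac12B^2+U,$$
and $\varphi_\nu>0$ its ground state, normalized in $L^2(\mathbb R^2)$. Then $E_1=\min_{m\in\mathbb N}E(m)$. Set
$$\omega_0(y)=\sqrt{\alpha/\pi}\,e^{-\alpha y^2},\qquad\text{so that}\qquad g\int\omega_0^2=g_1 .$$
Testing with a truncation of $\sqrt{\omega_0}$ gives $E(\nu)\le\alpha/2+o(1)$ for $\nu=R^2+O(1)$. The next lemma therefore applies to the real and to the integer minimizers of $E$.

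**Lemma 2.1 (Estimates for the profile).** *Suppose $E(\nu)\le\alpha/2+o(1)$ and write $\varphi=\varphi_\nu$. Then $\sqrt\nu-R\to0$, and $\omega(y):=2\pi r\varphi(r)^2$ converges uniformly to $\omega_0$. There are constants $C_1,C$ such that*
$$\varphi'/\varphi\ge B>0\ \text{ for } y\le-C_1,\qquad \varphi'/\varphi\le B<0\ \text{ for } y\ge C_1,\qquad R\varphi^2\le Ce^{-y^2/2}.\tag{2.1}$$

*Proof.* Since $|B|\ge|r-\sqrt\nu|$ and $U\ge c_0y^2$, the difference $\sqrt\nu-R$ is bounded. Let $y_0$ be a limit point. The function $\sqrt\omega$ is the ground state of $-\frac12\partial_y^2+\frac12B^2-\frac1{8r^2}+U$, and $\frac12B^2-\frac1{8r^2}\ge-o(1)$. Hence $\sqrt\omega$ is bounded in $H^1$ and in $L^2(y^2dy)$. A subsequence converges in $L^2\cap L^\infty$ to a normalized function whose energy for
$$-\tfrac12\partial_y^2+2(y-y_0)^2+\tfrac12(\alpha^2-4)y^2$$
is at most $\alpha/2$. The bottom of the spectrum of this oscillator is $\alpha/2+2\beta y_0^2$. Thus $y_0=0$ and the limit is $\sqrt{\omega_0}$.

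The function $\chi=r^\nu e^{-r^2/2}$ satisfies $\chi'=B\chi$. It solves the radial equation with $U=0$ and eigenvalue $1$, so
$$\big(r(\varphi'\chi-\varphi\chi')\big)'=2r\varphi\chi\,(U-E(\nu)+1).$$
The right side is positive for $|y|\ge C_1$, and the Wronskian vanishes at $0$ and at $\infty$. This gives the first two statements in (2.1). The third follows by integration, using $|B|\ge|r-\sqrt\nu|$. ∎

From now on $\nu$ is a real minimizer of $E$, $\varphi=\varphi_\nu$ and $E_\flat=E(\nu)$. The condition $E'(\nu)=0$ reads
$$\int_0^\infty B\varphi^2\,dr=0,\qquad\text{that is,}\qquad\int_{\mathbb R^2}\varphi^2r^{-2}\,dx=\nu^{-1}.\tag{2.2}$$
Testing $E(m)$ with $\varphi$, for the integer $m$ nearest to $\nu$, gives $E(m)\le E_\flat+(m-\nu)^2/2\nu$. By (1.4),
$$0\le E_1-E_\flat\le CR^{-2}=o(w).\tag{2.3}$$

**Proposition 2.1 (Energy decoupling).** *Let $F(r)=\int_0^rB\varphi^2\,dr'$ and $\kappa=2F/\varphi^2$. For large $R$ we have $0\le\kappa\le1$, and $\kappa\to\kappa_0:=2/\alpha$ locally uniformly in $y$. Write locally $\psi=\varphi e^{i\nu\theta}u$ and $u_\tau=r^{-1}\partial_\theta u$, and define*
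$$q(u)=\tfrac12|\nabla u|^2-\kappa\operatorname{Im}(\bar u_ru_\tau)=\tfrac12(1-\kappa^2)|u_\tau|^2+\tfrac12|u_r+i\kappa u_\tau|^2 .\tag{2.4}$$
*Then every $\psi$ in the form domain of $h$ satisfies*
$$\langle\psi,(h-E_\flat)\psi\rangle\ge\int q(u)\,\varphi^2\,dx,\tag{2.5}$$
*with equality if $\psi$ has compact support in $\mathbb R^2\setminus\{0\}$.*

The function $u$ may be multivalued, but $|u|$ and $q(u)$ are not.

*Proof.* The function $B$ changes sign once, from positive to negative, so (2.2) gives $F\ge0$. For $y\le-C_1$, (2.1) gives $F\le\int_0^r\varphi\varphi'=\varphi^2/2$. For $y\ge C_1$ it gives $F=-\int_r^\infty B\varphi^2\le\varphi^2/2$. These bounds also control the tails of the integral defining $F$, so locally uniformly
$$2\pi RF(R+y)\to-\int_{-\infty}^y2y'\omega_0(y')\,dy'=\omega_0(y)/\alpha .$$
Hence $\kappa\to2/\alpha<1$, which proves $\kappa\le1$ on $|y|\le C_1$ as well.

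For $\psi\in C_c^\infty(\mathbb R^2\setminus\{0\})$ the equation for $\varphi$ gives
$$\langle\psi,(h-E_\flat)\psi\rangle=\int\varphi^2\Big(\tfrac12|\nabla u|^2+B\operatorname{Im}(\bar uu_\tau)\Big)dx .$$
Integrating by parts in $r$ and then in $\theta$, the last term becomes
$$\int F'\operatorname{Im}(\bar uu_\theta)\,dr\,d\theta=-2\int F\operatorname{Im}(\bar u_ru_\theta)\,dr\,d\theta .$$
This is (2.5) with equality. Such $\psi$ form a form core, and $q\ge0$, so the general case follows from Fatou's lemma. ∎

## 3 Low-Energy States of the Lieb-Liniger Gas

Fix $c\in(0,\infty]$. For a symmetric function $f$ of $n$ variables, on an interval or a circle, let
$$\mathcal E^c(f)=\int|\nabla f|^2+2c\sum_{i<j}\int\delta(X_i-X_j)|f|^2 .$$
For $c=\infty$ this means that $f$ must vanish on the diagonals. We write $E^{\rm N},E^{\rm P},E^{\rm D}(n,L)$ for the ground state energies on a length $L$ with Neumann, periodic and Dirichlet conditions.

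We use two standard facts.

- If $L\to\infty$ and $n/L\to\sigma$, each of these energies divided by $L$ tends to the convex function $\mathfrak e(\sigma)=\sigma^3e(c/\sigma)$ [LL, LSY]. By subadditivity, $E^{\rm D}(n,L)\ge L\mathfrak e(n/L)$.
- On a circle of length $\Lambda$, the Hamiltonian has an orthonormal eigenbasis labelled by $I_1<\dots<I_n$ in $\mathbb Z+\frac{n+1}2$, with eigenvalues $\sum k_j^2$, where
$$\Lambda k_j+\sum_l2\arctan\frac{k_j-k_l}c=2\pi I_j .\tag{3.1}$$
For any real increasing $I$ this system has a unique solution, which is increasing in $j$ and smooth in $I$. See [YY, Do], and [G] for $c=\infty$.

### 3.1 Preliminary Estimates

The following change of boundary conditions is a variant of a standard device [Ro, BCS].

**Lemma 3.1 (Folding).** *For $0<d\le L/2$ there is an isometry $\mathcal J:L^2(0,L)\to L^2(-d,L+d)$, acting as the identity on $(d,L-d)$, with the following property. For normalized $f\in H^1((0,L)^n)$, the function $\mathcal J^{\otimes n}f$ satisfies Dirichlet conditions and*
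$$\mathcal E^c(\mathcal J^{\otimes n}f)\le\mathcal E^c(f)+n/d^2 .$$

*Proof.* Extend functions by even reflection at both ends, and multiply by a cutoff $\zeta$. It equals $\sin(\pi(X+d)/4d)$ on $[-d,d]$, equals $1$ on $[d,L-d]$, and is symmetric about $L/2$. Since $\zeta(X)^2+\zeta(-X)^2=1$ near $0$, the map is isometric and the cross terms in the kinetic energy cancel. The kinetic energy grows by at most $(\pi/4d)^2$ per particle. The interaction does not grow, because $\zeta(X)^4+\zeta(-X)^4\le1$. ∎

Consequently
$$E^{\rm N}(n,L)\ge(L+2d)\,\mathfrak e\Big(\frac n{L+2d}\Big)-\frac n{d^2}.\tag{3.2}$$
Concavity of $e$ gives $\mathfrak e(\sigma)\ge e(c)(\sigma^2-\sigma)$. With $d=L/2$ we get
$$E^{\rm N}(n,L)\ge C^{-1}n^2/L-Cn\qquad(L\ge1).\tag{3.3}$$
Now take a state of energy $O(n)$ on a circle, and disjoint intervals $J$ of a common length $\ell\ge1$. Neumann bracketing and (3.3) show that their particle numbers satisfy
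$$\sum_J\langle N_J^2\rangle\le C\ell n.\tag{3.4}$$

**Lemma 3.2 (Low-temperature bound).** *Let $H^{\rm P}$ be the Hamiltonian on a circle of length $\Lambda$, with $\Lambda/n\to1$. There is a constant $C_2$, depending only on $c$, such that for each $T>0$*
$$\log\operatorname{Tr}e^{-(H^{\rm P}-E^{\rm P})/T}\le C_2Tn+o(n).$$

*Proof.* Let $\Lambda'=\Lambda+2n/c$ and $d_j=I_{j+1}-I_j-1\in\mathbb N_0$. Let $k^0$ be the solution for $I^0_j=j-\frac{n+1}2$. Subtracting consecutive equations in (3.1) gives $k^0_{j+1}-k^0_j\ge2\pi/\Lambda'$.

Differentiate (3.1) along the segment from $I^0$ to $I$. Put $K_{jl}=2c/(c^2+(k_j-k_l)^2)$ and $\eta_j=\dot k_{j+1}-\dot k_j$. Subtracting consecutive equations yields
$$\Big(\Lambda+\sum_{l\le j}K_{j+1,l}+\sum_{l>j}K_{jl}\Big)\eta_j-\sum_{l\le j}(K_{jl}-K_{j+1,l})\sum_{l\le i<j}\eta_i-\sum_{l>j}(K_{j+1,l}-K_{jl})\sum_{j<i<l}\eta_i=2\pi d_j .$$
Write this as $\mathsf G\eta=2\pi d$. Since the $k_j$ are ordered, the off-diagonal entries of $\mathsf G$ are nonpositive. Its diagonal entries are at most $\Lambda'$.

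The matrix $\mathsf G$ represents $\Lambda$ plus the graph Laplacian with weights $K_{jl}$, acting on $\mathbb R^n$ modulo constants. Its spectrum is therefore positive, and $\mathsf G^{-1}=\int_0^\infty e^{-\tau\mathsf G}d\tau$ has nonnegative entries. Thus $\eta\ge0$, and then the $j$-th equation gives $\eta_j\ge2\pi d_j/\Lambda'$. Integrating along the segment,
$$k_l-k_j\ge k^0_l-k^0_j+\frac{2\pi}{\Lambda'}\sum_{j\le i<l}d_i\qquad(j<l).$$

Let $P=\sum k_j=2\pi\sum I_j/\Lambda$. We have $\sum k_j^2=P^2/n+n^{-1}\sum_{j<l}(k_l-k_j)^2$, and $\sum_{j\le i<l}(l-j)=i(n-i)n/2$ for fixed $i$. It follows that
$$\sum k_j^2-\sum(k_j^0)^2\ge\frac{P^2}n+\Big(\frac{2\pi}{\Lambda'}\Big)^2\sum_{i=1}^{n-1}i(n-i)\,d_i .$$
For fixed $(d_i)$, $P$ runs through a progression of step $2\pi n/\Lambda$, so the sum over $P$ contributes a factor $O(\sqrt n)$. For the sum over the $d_i$ we use $i(n-i)\ge\frac n2\min(i,n-i)$ and $-\sum_{i\ge1}\log(1-e^{-xi})\le\pi^2/6x$. The logarithm of the trace is then at most $T\Lambda'^2/6n+O(\log n)$. ∎

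### 3.2 Absence of Condensation

We denote by $\Gamma_f$ the one-body density matrix of $f$.

**Proposition 3.1 (No condensation at low energy).** *Let $L\to\infty$ and $n/L\to\sigma>0$. If $f\in H^1((0,L)^n)$ is symmetric and normalized, and $\mathcal E^c(f)\le L\mathfrak e(\sigma)+o(L)$, then $\|\Gamma_f\|=o(n)$.*

*Proof.* By scaling we may take $\sigma=1$. Replacing $f$ by $|f|$ does not increase the energy and does not decrease $\|\Gamma_f\|$. After folding with $d=\sqrt L$, we may assume that $f\ge0$ lives on a circle of length $\Lambda=n+o(n)$ and has energy $E^{\rm P}+o(n)$. Suppose that $\|\Gamma_f\|\ge n/C$ along a subsequence.

*Step 1: The zero mode is macroscopically occupied.* Let $\varrho$ be the density of $f$. Divide the circle into equal intervals $J$ of length between $1$ and $2$. By (3.4), $\sum_J(\int_J\varrho)^2\le Cn$. Since $\int|(\sqrt\varrho)'|^2\le\int|\nabla f|^2$, we also have $\sum_J\sup_J\varrho\le Cn$. The Cauchy-Schwarz inequality gives $\int\varrho^{3/2}\le Cn$.

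The top eigenfunction $\psi\ge0$ of $\Gamma_f$ satisfies $\|\Gamma_f\|\psi^2\le\varrho$, so $\int\psi^3\le Cn^{-1/2}$. From $1\le\int\psi\int\psi^3$ we get $\int\psi\ge\sqrt n/C$. The constant orbital therefore has occupation at least $\|\Gamma_f\|(\int\psi)^2/\Lambda\ge n/C$.

Let $\Theta$ be the average of $|f\rangle\langle f|$ over translations. Its normalized momentum distributions have bounded second moment. A subsequence converges weakly to a probability measure $\mathfrak m$ with $m_0:=\mathfrak m(\{0\})>0$.

*Step 2: Small twists can be measured.* Let $\tau\in(0,\pi/2)$ and $M\ge1$. Choose $\lfloor\Lambda/4M\rfloor$ disjoint blocks $J$ of length $4M$. In the block $(0,4M)$ consider the intervals $(M/2,3M/2)$ and $(5M/2,7M/2)$. Let $A_1,A_2$ be the annihilation operators of their normalized indicator functions, and set
$$\mathcal N=A_1^*A_1+A_2^*A_2,\qquad\mathcal D=\tfrac12(A_1-A_2)^*(A_1-A_2),\qquad S_1+iS_2=A_1^*A_2,$$
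with $S_1,S_2$ self-adjoint. Define the same objects in the other blocks by translation. In the state $\Theta$, as $n\to\infty$,
$$\frac{\langle\mathcal N\rangle}M\to2\int\operatorname{sinc}^2\Big(\frac{pM}2\Big)d\mathfrak m(p)\ge2m_0,\qquad \frac{\langle\mathcal D\rangle}M\to2\int\operatorname{sinc}^2\Big(\frac{pM}2\Big)\sin^2(pM)\,d\mathfrak m(p).\tag{3.5}$$
The last integral tends to $0$ as $M\to\infty$, by dominated convergence. By (3.4) and translation invariance, $\langle\mathcal N^2\rangle\le CM^2$. Hence, for large $n$, the event $\mathcal N\ge m_0M$ has probability at least $p_0>0$, where $p_0$ does not depend on $M$ or $\tau$.

The operators $S_1=\mathcal N/2-\mathcal D$ and $S_2$ commute with $\mathcal N$ and are two components of a spin of size $\mathcal N/2$. The inequality $S_1^2+S_2^2\le\frac{\mathcal N}2(\frac{\mathcal N}2+1)$ reads
$$S_2^2+\mathcal D^2\le\mathcal N\big(\tfrac12+\mathcal D\big).\tag{3.6}$$

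Let $\vartheta_J$ be supported in $J$, equal to $\tau/2$ on the first interval and to $-\tau/2$ on the second, with $|\vartheta_J'|\le\tau/M$. For independent fair signs $\varsigma_J$ define
$$\mathcal U_\varsigma=\exp\Big(i\sum_j\sum_J\varsigma_J\vartheta_J(X_j)\Big),\qquad\Theta_\varsigma=\mathcal U_\varsigma\Theta\,\mathcal U_\varsigma^* .$$
In the block $J$, conjugation by $\mathcal U_\varsigma$ preserves $\mathcal N$ and multiplies $A_1^*A_2$ by $e^{-i\varsigma_J\tau}$. Therefore $Z=S_2+\frac12\varsigma_J\mathcal N\sin\tau$ satisfies
$$\mathcal U_\varsigma^*Z\,\mathcal U_\varsigma=S_2\cos\tau+\varsigma_J\mathcal D\sin\tau .$$
By Cauchy-Schwarz and (3.6), the square of this operator is at most $\mathcal N(\frac12+\mathcal D)$.

In the state $\Theta_\varsigma$, measure the commuting observables $\mathcal N$ and $S_2$ in all blocks. If $\mathcal N<m_0M$ in a block, make no guess. Otherwise guess $\varsigma_J=-\operatorname{sign}S_2$, with either sign if $S_2=0$. A wrong guess forces $Z^2/\mathcal N\ge\frac14m_0M\sin^2\tau$. Its probability is thus at most
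$$p_{\rm err}=\frac{4\langle\frac12+\mathcal D\rangle}{m_0M\sin^2\tau},$$
with the expectation taken in $\Theta$. For fixed $\tau$, (3.5) shows that this is arbitrarily small if $M$ is large and then $n$ is large.

*Step 3: Entropy versus energy.* Whether a guess is made in $J$ is independent of $\varsigma_J$. By Fano's inequality, the mutual information between $\varsigma_J$ and the outcome in $J$ is at least $p_0\log2-h_2(p_{\rm err})$, where $h_2$ is the binary entropy. This exceeds $p_0/2$ for large $M$. The signs are independent, so the total mutual information is at least the sum over the blocks.

Holevo's bound [H] states that the mutual information between the label of a state and any measurement is at most the von Neumann entropy of the average state $\bar\Theta$. Hence, for large $n$,
$$S(\bar\Theta)\ge\frac{p_0n}{10M}.$$
On the other hand, $f$ is real, so $\bar\Theta$ has energy at most $E^{\rm P}+\tau^2n/M^2+o(n)$. The Gibbs variational principle and Lemma 3.2, with $T=\tau/M$, give
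$$S(\bar\Theta)\le\frac{\tau^2n}{M^2T}+C_2Tn+o(n)=(1+C_2)\frac{\tau n}M+o(n).$$
For $\tau<p_0/(10(1+C_2))$ the two bounds are contradictory. ∎

### 3.3 Local Statistics and a Stability Inequality

Let $\Phi$, with $|\Phi|\le1$, be a function of the numbers of points in finitely many disjoint subintervals of $[0,\ell]$. Let $\Phi_{\sin}$ be its expectation for the sine process, and put
$$D_\Phi(f)=\Big|\int_0^{L-\ell}\big(\langle\Phi(\{X_j-x\})\rangle_f-\Phi_{\sin}\big)\,dx\Big| .$$

**Proposition 3.2 (Sine process).** *If $c=\infty$ and $\sigma=1$ in Proposition 3.1, then $D_\Phi(f)=o(L)$.*

*Proof.* Fold with $d=\sqrt L$. This does not change the law of the particles in $(d,L-d)$. Multiply by $\prod_{i<j}\operatorname{sign}(X_i-X_j)$, regard the result as a fermionic state on a circle of length $\Lambda=L+2d$, and average over translations.

The occupation numbers $n_p\in[0,1]$ of this state satisfy $\sum n_p=n$ and $\sum p^2n_p\le\pi^2n/3+o(n)$. Hence
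$$\sum_p|p^2-\pi^2|\,\big|n_p-\mathbb 1_{|p|<\pi}\big|=\sum_p(p^2-\pi^2)\big(n_p-\mathbb 1_{|p|<\pi}\big)=o(n),$$
and so $\sum_p|n_p-\mathbb 1_{|p|<\pi}|=o(n)$.

Let $\mathsf P$ be the projection onto $|p|<\pi$, and let $\psi$ be a fixed $L^2$ function of compact support. Its Fourier coefficients are $O(\Lambda^{-1/2})$. Therefore the fermionic operators $A(\mathsf P^\perp\psi)$ and $A^*(\mathsf P\psi)$ annihilate the state up to $o(1)$ in norm. These operators are bounded. Normal ordering with respect to $\mathsf P$ shows that the expectation of any polynomial in the $A(\psi),A^*(\psi)$ converges to its value in the quasi-free state with the sine kernel.

The number of particles in an interval is $\sum_kA^*(\psi_k)A(\psi_k)$, for an orthonormal basis $(\psi_k)$ of $L^2$ of that interval. Its expectation converges to the quasi-free value, namely the length of the interval. The tails of the sum are therefore uniformly small in expectation, and the joint laws of the particle numbers converge. ∎

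Set $D(f)=\|\Gamma_f\|$ if $c<\infty$, and $D(f)=\|\Gamma_f\|+D_\Phi(f)$ if $c=\infty$. In both cases $D\le n+2L$. Choose $\mu$ such that $\mathfrak e(\sigma)\ge e(c)+\mu(\sigma-1)$ for all $\sigma\ge0$. Taking $\sigma=0$ shows that $\mu\ge e(c)$.

**Corollary 3.1 (Stability).** *Let $\eta>0$. If $L$ is large enough and $\lambda=L^{-1/4}$, then for all $n\ge0$ and all normalized symmetric $f\in H^1((0,L)^n)$,*
$$\mathcal E^c(f)\ge L(e(c)-\mu)+\mu n+\lambda\big(D(f)-\eta L\big).\tag{3.7}$$

*Proof.* Suppose that (3.7) fails along a sequence $L\to\infty$. By (3.3), $n\le CL$, so we may assume $n/L\to\sigma$. By (3.2) with $d=\sqrt L$,
$$\mathcal E^c(f)\ge L(e(c)-\mu)+\mu n-C\sqrt L .$$
The failure of (3.7) then implies
$$D(f)\ge\eta L-o(L),\qquad\mathcal E^c(f)\le L\big(e(c)+\mu(\sigma-1)\big)+o(L)\le L\mathfrak e(\sigma)+o(L).$$
If $c<\infty$, the first inequality gives $\sigma>0$, and Proposition 3.1 is contradicted. If $c=\infty$, the second inequality and (3.2) force $\mathfrak e(\sigma)=e(c)+\mu(\sigma-1)$. Since $\mathfrak e(\sigma)=\pi^2\sigma^3/3$ is strictly convex, $\sigma=1$. This contradicts Propositions 3.1 and 3.2. ∎

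## 4 Energy Asymptotics

We use the intermediate length $b=(g\min(1,\rho^{-1}))^{1/2}$. By (1.4),
$$b\to0,\qquad\rho b\to0,\qquad g/b\to0,\qquad\log(b/a)=(1+o(1))|\log a| .\tag{4.1}$$
We also recall the variational characterization of $a$ [LSSY, Appendix C]. For $b'>C_0a$,
$$\min\Big\{\int_{|x|<b'}|\nabla\xi|^2+v|\xi|^2:\ \xi=1\text{ on }|x|=b'\Big\}=\frac{2\pi}{\log(b'/a)},\tag{4.2}$$
and the minimizer is radial with values in $[0,1]$. From now on $\xi$ is the minimizer for $b'=b$, extended by $1$. Its energy is $g(1+o(1))$, and so $\|\nabla\xi\|_1^2\le Cb^2g$.

For fixed $L$, take an integer $K=N/L+O(1)$ and cut the plane into $K$ equal sectors. In a sector we use the coordinates $X=KL\theta/2\pi\in(0,L)$ and $y$, and the measure
$$dm=\omega(y)\,dX\,dy=KL\,\varphi^2\,dx .$$
For $|y|=o(R)$ we have $u_\tau=(1+o(1))\rho\,\partial_Xu$. For a function of $n$ particles in a sector we put
$$\mathcal K_n(u)=\int\Big(\sum_jq_j(u)+\sum_{i<j}v(x_i-x_j)|u|^2\Big)dm^n,$$
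where $q_j$ is (2.4) in the variable $x_j$.

### 4.1 Upper Bound

**The case $t\to0$.** Let $m$ be an integer with $E(m)=E_1$. Take the trial function $J\prod_j\varphi_m(r_j)e^{im\theta_j}$, where $J=\prod_{i<j}\xi(x_i-x_j)$. Since $J$ is real, the energy above $NE_1$ is
$$\frac{\int\big(\frac12\sum_j|\nabla_jJ|^2+\sum_{i<j}v(x_i-x_j)J^2\big)\prod\varphi_m^2}{\int J^2\prod\varphi_m^2}.$$
We use the standard Jastrow estimate. In each term of the numerator, bound by $1$ the remaining factors $\xi$ that involve the two or three particles of that term. In the denominator, integrate out the same particles. Each of them costs a factor at least $1-N\pi b^2\|\varphi_m\|_\infty^2=1-O(\rho b^2)$. By Young's inequality and Lemma 2.1,
$$E_N-NE_1\le(1+o(1))\Big[\frac{N^2}2\,g\,\|\varphi_m\|_4^4+N^3\|\varphi_m\|_\infty^4\|\nabla\xi\|_1^2\Big]=\frac N2\,g_1\rho\,(1+o(1)).\tag{4.3}$$

**The case $t\to c\in(0,\infty]$.** Now $\rho\le Cg\to0$. Given $\eta>0$, fix a large integer $n=L$ and a normalized symmetric $f\in C_c^\infty((0,L)^n)$ with $\mathcal E^c(f)\le n(e(c)+\eta)$. If $c=\infty$, choose $f$ vanishing near the diagonals. Let $K=\lceil N/n\rceil$, and let $\zeta$ be a smooth cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Define
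$$u_0=\Big(f-i\kappa_0\rho\sum_jy_j\,\partial_jf\Big)\prod_j\zeta(y_j/\sqrt R).$$

By (2.1), the region where some $|y_j|>\sqrt R$ contributes $O(e^{-R/4})=o(\rho^2)$ to all the integrals below. Elsewhere, in the variable $x_j$,
$$(u_0)_\tau=\rho\,\partial_jf+o(\rho),\qquad(u_0)_r+i\kappa(u_0)_\tau=i(\kappa-\kappa_0)\rho\,\partial_jf+o(\rho)=o(\rho)$$
in $L^2(dm^n)$. The last step uses $0\le\kappa\le1$, $\kappa\to\kappa_0$ and dominated convergence. Since $1-\kappa_0^2=\beta$, we obtain $\|u_0\|\to1$ and
$$\sum_j\int q_j(u_0)\,dm^n=\frac\beta2\rho^2\Big(\int|\nabla f|^2+o(1)\Big).$$

If $c=\infty$, take $u=u_0$. It has no interaction energy, because $a\ll\rho^{-1}$.

If $c<\infty$, take $u=Ju_0$, with $J$ as above for $n$ particles. Then $\|u\|\to1$. The term $q_j(u)$ is the sum of $J^2q_j(u_0)$, $\frac12|u_0|^2|\nabla_jJ|^2$ and a cross term. The two-body parts of the second of these, together with $v$, contribute
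$$(1+o(1))\,g\rho\int\omega_0^2\ \sum_{i<j}\int\delta(X_i-X_j)|f|^2+o(g\rho).$$
This follows from (4.1), (4.2) and $KL\varphi^2=\rho(\omega_0+o(1))$, with (2.1) providing domination. The three-body parts are $O(\rho^2\|\nabla\xi\|_1^2)=o(\rho^2)$. The cross term is supported where two particles are closer than $b$. This set has vanishing measure and $q_j(u_0)$ integrates to $o(\rho^2)$ on it, so the cross term is $o(\rho^2)$ by Cauchy-Schwarz.

In both cases, therefore, $\mathcal K_n(u)\le\frac\beta2\rho^2(\mathcal E^c(f)+o(1))$. Place a copy of $u\prod_j\varphi(r_j)e^{i\nu\theta_j}$ in each sector and symmetrize. The supports are at mutual distance at least $1/(C\rho)$, so the energies add, and Proposition 2.1 holds with equality. Since $h\ge E_\flat$ and $v\ge0$, the quantity $E_{N'}-N'E_\flat$ is nondecreasing in $N'$ at fixed $h$ and $v$. As $Kn\ge N$ and $\eta$ is arbitrary,
$$E_N-NE_\flat\le\frac\beta2N\rho^2\big(e(c)+o(1)\big).\tag{4.4}$$

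### 4.2 Lower Bound

Fix $Y\ge1$ and restrict $\mathcal K_n$ to the cell $\mathcal Q=\{0<X<L,\ |y|<Y\}$, with no boundary conditions. Let $z=\int_{-Y}^Y\omega_0$.

**Lemma 4.1 (Energy in a cell).** *Fix $n,L,Y$. Let $u$ be a sequence of symmetric functions, normalized in $L^2(\mathcal Q^n,dm^n)$, with $\mathcal K_n(u)\le Cw$. Along a subsequence, $u\to z^{-n/2}f(X_1,\dots,X_n)$ in $L^2$, where $f\in H^1((0,L)^n)$ is normalized. Moreover,*
$$\liminf\frac{2\mathcal K_n(u)}{\beta\rho^2}\ge\mathcal E^c(f)\quad\text{if }t\to c\in(0,\infty],\qquad\liminf\frac{\mathcal K_n(u)}{g_1\rho}\ge\frac{n(n-1)}{2L}\quad\text{if }t\to0 .$$

*Proof.* On $\mathcal Q$ we have $\kappa\to\kappa_0<1$, so $q(u)\ge C^{-1}|\nabla u|^2$. Thus
$$\rho^2\|\partial_{X_j}u\|^2+\|\partial_{y_j}u\|^2\le Cw .\tag{4.5}$$
A subsequence converges weakly in $H^1$, in the variables $(X,y)$, and strongly in $L^2$. The limit does not depend on the $y_j$. If $t\to0$, it is constant.

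Assign half of each pair interaction to each of its two particles. Let $\mathcal S_i$ be the set where $x_i$ is within distance $b$ of another particle. By (4.1), its measure in the variables $(X,y)$ tends to $0$. We estimate the energy of particle $i$ outside and inside $\mathcal S_i$ separately.

*Outside $\mathcal S_i$.* The functions $\mathbb 1_{\mathcal S_i^c}\,\partial_{X_i}u$ converge weakly to $z^{-n/2}\partial_if$. Keeping only the first square in (2.4), we get
$$\liminf\frac2{\beta\rho^2}\int_{\mathcal S_i^c}q_i(u)\,dm^n\ge\int|\partial_if|^2.\tag{4.6}$$

*Inside $\mathcal S_i$.* We use a version of Dyson's lemma [Dy]. Fix the particles other than $i$. Call $j\ne i$ *good* if the disc of radius $b$ about $x_j$ lies in $\mathcal Q$ and is disjoint from the corresponding discs about the other fixed particles. By (4.1), $j$ is good outside a set of configurations of vanishing measure.

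On a good disc, $dm(x_i)=(1+o(1))\rho\,\omega_0(y_j)\,dx_i$ and $q_i\ge(1-o(1))q^0$, where
$$q^0(u)=\tfrac12|\nabla u|^2-\kappa_0\operatorname{Im}(\overline{\partial_1u}\,\partial_2u)\ge0 .$$
The form $\int q^0(u)+\frac12v|u|^2$ is invariant under rotations about $x_j$, so it is diagonal in the angular Fourier modes. We discard all modes except the radial one, on which the term with $\kappa_0$ vanishes. Apply (4.2) for each $b'\in(b/2,b)$ and average over $b'$. By Jensen's inequality the disc contributes at least
$$(1-o(1))\,\frac{g\rho}2\,\omega_0(y_j)\,|u_{ij}|^2,\tag{4.7}$$
where $u_{ij}$ is the mean of $u$ over the annulus $b/2<|x_i-x_j|<b$.

Let $\bar u$ be the mean of $u$ over $y_i\in(-Y,Y)$. The uniform probability measure on the annulus has an $X_i$-marginal with density at most $C/\rho b$, supported in $|X_i-X_j|\le C\rho b$. Comparing $u$ with $\bar u$ along $y_i$, and then $\bar u$ with its value at $X_i=X_j$, we find on the good set
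$$\big\|u_{ij}-\bar u|_{X_i=X_j}\big\|_{L^2}^2\le\frac C{\rho b}\|\partial_{y_i}u\|^2+C\rho b\,\|\partial_{X_i}u\|^2\le C\Big(\frac gb+\rho b\Big)\to0 .$$
By compactness of the trace, $\bar u|_{X_i=X_j}\to z^{-n/2}f|_{X_i=X_j}$ in $L^2$. Integrating (4.7) and summing over ordered pairs, the sets $\mathcal S_i$ contribute at least
$$g\rho\,\Big(z^{-2}\int_{-Y}^Y\omega_0^2\Big)\Big(\sum_{i<j}\int\delta(X_i-X_j)|f|^2-o(1)\Big).$$
The first bracket equals $\int_{\mathbb R}\omega_0^2$ times $\operatorname{erf}(\sqrt{2\alpha}\,Y)/\operatorname{erf}(\sqrt\alpha\,Y)^2\ge1$. The prefactor is therefore at least $g_1\rho=2t\cdot\beta\rho^2/2$.

Together with (4.6) this proves the first claim. When $c=\infty$, it forces $f$ to vanish on the diagonals. The second claim follows from $|f|^2=L^{-n}$. ∎

Large occupation numbers are handled by superadditivity. Dropping the interactions between groups of $p$ particles gives
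$$\inf\mathcal K_n\ge\lfloor n/p\rfloor\inf\mathcal K_p\ge\frac n{2p}\inf\mathcal K_p\qquad(n\ge p),\tag{4.8}$$
where the infima are over normalized symmetric functions.

*Proof of Theorem 1.1.* Let $\Psi$ be an approximate ground state. The upper bounds and $U\ge c_0y^2$ show that the expected number of particles with $|y|\ge Y$ satisfies
$$N_{\rm out}\le CN/Y^2 .\tag{4.9}$$
For each of the $K$ cells $\mathcal Q$, condition on which particles lie in $\mathcal Q$ and on the positions of the others. Dividing $\Psi$ by the factors $\varphi e^{i\nu\theta}$ and normalizing, we get a random number $n$ and a random symmetric function $u$ on $\mathcal Q^n$. Let $\mathbb E_{\mathcal Q}$ denote the corresponding expectation. Proposition 2.1, $q\ge0$ and $v\ge0$ give
$$\langle\Psi,H\Psi\rangle-NE_\flat\ge\sum_{\mathcal Q}\mathbb E_{\mathcal Q}\,\mathcal K_n(u),\qquad\sum_{\mathcal Q}\mathbb E_{\mathcal Q}\,n=N-N_{\rm out}.\tag{4.10}$$

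*The case $t\to0$.* Fix $p>4L+1$. Use Lemma 4.1 for $n\le p$ and (4.8) for $n>p$. Since $n(n-1)\ge2Ln-(L+\frac12)^2$, we obtain, uniformly in $n$ and $u$,
$$\frac{\mathcal K_n(u)}{g_1\rho}\ge n-\frac{(L+1/2)^2}{2L}-o(1).$$
Insert this in (4.10), take the limit, and then let $L,Y\to\infty$. The result is $E_N-NE_\flat\ge\frac12Ng_1\rho\,(1-o(1))$.

*The case $t\to c\in(0,\infty]$.* Given $\eta$, take $L$ and $\lambda$ from Corollary 3.1. Define $D(u)$ as in Section 3.3, using the one-body density matrix of $u$ and the law of $(X_1,\dots,X_n)$. Under the convergence in Lemma 4.1, $D(u)\to D(f)$. We claim that, uniformly in $n$ and $u$,
$$\frac{2\mathcal K_n(u)}{\beta\rho^2}\ge L(e(c)-\mu)+\mu n+\lambda\big(D(u)-\eta L\big)-o(1).\tag{4.11}$$
By (3.3) we can fix $p\ge L$ with $E^{\rm N}(p,L)>2(\mu+3)p$. For $n<p$, a sequence violating (4.11) by a fixed amount has $\mathcal K_n\le Cw$, and Lemma 4.1 then contradicts (3.7). For $n\ge p$, Lemma 4.1 and (4.8) bound the left side from below by $(\mu+3)n$. This suffices, because $D\le n+2L\le3n$ and $e(c)\le\mu$.

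Summing (4.11) over the cells and using (4.9) and (4.10), we arrive at
$$\frac{2(\langle\Psi,H\Psi\rangle-NE_\flat)}{\beta\rho^2N}\ge e(c)-\frac C{Y^2}+\lambda\Big(\frac1N\sum_{\mathcal Q}\mathbb E_{\mathcal Q}D(u)-\eta\Big)-o(1),\tag{4.12}$$
with $C$ independent of $\eta$, $L$ and $Y$. Dropping $D\ge0$ and letting $Y\to\infty$ and $\eta\to0$ gives the lower bound that matches (4.4). By (2.3) we may replace $E_\flat$ by $E_1$ in both cases. This proves the first formula of the theorem.

*The GP energy.* The trial state $\varphi_me^{im\theta}$ gives $E^{\rm GP}-E_1\le\frac12g_1\rho\,(1+o(1))$. A minimizer $\psi=\varphi e^{i\nu\theta}u$ therefore has $\int q(u)\varphi^2\to0$ and $\int y^2|\psi|^2\le C$. It follows that the angular mean of $|u|^2$ tends to $1$ locally uniformly in $y$. Jensen's inequality in $\theta$ gives
$$\|\psi\|_4^4\ge\frac{1-o(1)}{2\pi R}\int\omega_0^2 .$$
Since $\langle\psi,h\psi\rangle\ge E_1$ and $g_1\rho=\beta\rho^2t$, the second formula follows. Finally, $e(t)/t\to1$ if and only if $t\to0$. ∎

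## 5 Loss of Condensation and Fermionization

Let $t\to c\in(0,\infty]$ and $\eta>0$. Take $L$ large as in Corollary 3.1, and then $Y$ so large that the terms $C/Y^2$ in (4.9) and (4.12) are at most $\lambda\eta$. Comparing (4.12) with (4.4) shows that every approximate ground state satisfies
$$\limsup\frac1N\sum_{\mathcal Q}\mathbb E_{\mathcal Q}D(u)\le2\eta .\tag{5.1}$$

*Proof of Theorem 1.2.* If $t\to0$, then $\operatorname{Tr}\Gamma(h-E_1)\le CN\rho^2t$ by Theorem 1.1. Hence $\operatorname{Tr}\Gamma(1-\Pi_\delta)\le CNt/\delta$, which proves part 1.

For part 2, note that $\mathbb 1_{\mathcal Q}\Gamma\mathbb 1_{\mathcal Q}$ is unitarily equivalent to $\mathbb E_{\mathcal Q}\Gamma_u$. Its norm is therefore at most $\mathbb E_{\mathcal Q}D(u)$. Inserting the partition into cells between two factors $\Gamma^{1/2}$, we get
$$\|\Gamma\|\le\sum_{\mathcal Q}\|\mathbb 1_{\mathcal Q}\Gamma\mathbb 1_{\mathcal Q}\|+N_{\rm out}\le(3\eta+o(1))N .$$
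Since $\eta$ is arbitrary, $\|\Gamma\|=o(N)$.

Let $P$ be the projection onto the span of the functions $\mathbb 1_{\mathcal Q}\varphi e^{i\nu\theta}$. It has rank one in each cell, so $\operatorname{Tr}\Gamma P\le(2\eta+o(1))N$. Let $\psi$ be a normalized vector in the range of $\Pi_\delta$. The Poincaré inequality in each cell, Proposition 2.1 and (2.3) give
$$\|(1-P)\psi\|^2\le\frac{C_{L,Y}}{\rho^2}\langle\psi,(h-E_\flat)\psi\rangle+\int_{|y|\ge Y}|\psi|^2\le C_{L,Y}(\delta+o(1))+\frac C{Y^2}.$$
Therefore, if $\delta\to0$,
$$\operatorname{Tr}\Gamma\Pi_\delta\le2\operatorname{Tr}\Gamma P+2N\|(1-P)\Pi_\delta\|^2\le\Big(4\eta+\frac C{Y^2}+o(1)\Big)N .$$
Letting $Y\to\infty$ and $\eta\to0$ completes the proof. ∎

*Proof of Theorem 1.3.* Here $c=\infty$. It suffices to prove that the expectation of each $\Phi$ as in Section 3.3 converges to $\Phi_{\sin}$.

We may use the coordinate $KL\theta/2\pi$ instead of $N\theta/2\pi$. Indeed $KL/N\to1$, and after the random rotation the points have constant intensity, so the particle numbers change with probability $o(1)$.

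The random window of length $\ell$ meets two sectors with probability at most $\ell/L$. It contains a particle with $|y|\ge Y$ with probability at most $C\ell/Y^2$. Outside these two events, $\Phi$ depends only on the particles of one cell. By (5.1),
$$\limsup|\langle\Phi\rangle-\Phi_{\sin}|\le2\eta+C\ell\,(L^{-1}+Y^{-2}),$$
and the right side can be made arbitrarily small. ∎

## 6 Laughlin States at Large Radius

*Proof of Proposition 1.1.* Let $P=\sum_lp_lz^l$ be a fixed symmetric Laurent polynomial, homogeneous of degree $0$ and divisible by $\Delta^2$. For large $m$, the function $P\prod z_j^m$ is a polynomial with zero interaction energy. The monomials are orthogonal, and their squared norms are proportional to $\prod_j(m+l_j)!$. Since $\sum l_j=0$, this product is $(m!)^N(1+o(1))$. The energy therefore converges to the Rayleigh quotient
$$\mathcal R(P)=\frac{\int|\nabla_\theta P|^2}{\int|P|^2}$$
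on the torus $|z_1|=\dots=|z_N|=1$.

On the torus, $|\Delta|$ is the modulus of the free fermion ground state, whose energy is $E_F=(N^3-N)/12$. It is an $H^1$-limit of smooth, symmetric, rotation invariant functions that vanish near the diagonals. Divide such a function by $|\Delta|^2=\pm\Delta^2\prod z_j^{1-N}$, and approximate the quotient in $C^1$ by trigonometric polynomials with the same symmetries. This yields admissible $P$ with $\mathcal R(P)$ arbitrarily close to $E_F$, and proves the second claim.

The Laughlin state with exponent $M$ is $\pm P\prod z_j^{m'}$, with $P=\pm\Delta^2\prod z_j^{1-N}$ and $m'=M+N-1$. Its energy is $N(m'-m)^2$ plus a nonnegative term that tends to $\mathcal R(|\Delta|^2)$ as $m'\to\infty$. The minimum over $M$ thus tends to $\mathcal R(|\Delta|^2)$.

Off the diagonals, $\phi=\log|\Delta|$ satisfies $-\nabla^2\phi=|\nabla\phi|^2+E_F$. Integrating against the probability measure proportional to $|\Delta|^4$ gives $4\langle|\nabla\phi|^2\rangle=\langle|\nabla\phi|^2\rangle+E_F$. Hence
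$$\mathcal R(|\Delta|^2)=4\langle|\nabla\phi|^2\rangle=\frac43E_F=\frac{N^3-N}9 .\qquad∎$$
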